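\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ov}[1]{\overline{#1}}

\title{The crossed product problem for $p$-algebras over function fields, up to prime to $p$ extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a function field of transcendence degree $d$ over an algebraically closed field of characteristic $p$. We prove that over a prime to $p$ closure of $F$ every $p$-algebra is cyclic if $d\le 2$, and that some $p$-algebra is not a crossed product if $d\ge3$. When $d\le 2$ and $p\le5$, every $p$-algebra over $F$ itself is cyclic. By lifting we obtain, in characteristic $0$ and transcendence degree $3$, division algebras none of whose prime to $p$ extensions is a crossed product.
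\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Fix a prime $p$. By a \emph{$p$-algebra} we mean a central division algebra of $p$-power degree over a field of characteristic $p$. Albert \cite{Albert} knew that such an algebra is Brauer equivalent to a cyclic algebra, and asked whether it must be cyclic. Amitsur and Saltman \cite{AS} found counterexamples. Their algebras have no \emph{$p$-central element}, meaning a noncentral element with central $p$-th power. Saltman \cite{Sa78} went on to construct $p$-algebras which are not crossed products.

If $D$ has center $F$ and $[E:F]$ is finite and prime to $p$, then $D_E=D\otimes_FE$ is a \emph{prime to $p$ extension} of $D$. Such extensions can simplify an algebra. They make algebras of degree $p$ cyclic, and they make algebras of degree $p^2$ crossed products \cite{RS}. McKinnie \cite{McK07} showed that they do not make the Amitsur--Saltman algebras cyclic.

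These examples come from generic constructions, and one would like to know over which fields the same behavior occurs. For function fields over an algebraically closed field the natural measure is the transcendence degree. In characteristic $0$, Reichstein and Youssin \cite{RY} found algebras in transcendence degree $6$ none of whose prime to $p$ extensions is a crossed product. They also record the conjecture that in transcendence degree $2$ all division algebras are cyclic. See \cite{ABGV} for a survey. Our main result gives the exact threshold for $p$-algebras.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $p$, and let $F/k$ be finitely generated of transcendence degree $d$.
\begin{itemize}
\item[(i)] If $d\le2$, every $p$-algebra over $F$ has a cyclic prime to $p$ extension. If moreover $p\le5$, every $p$-algebra over $F$ is cyclic.
\item[(ii)] If $d\ge3$ and $n\ge3$, there is a $p$-algebra over $F$ of degree and exponent $p^n$ none of whose prime to $p$ extensions has a $p$-central element. In particular none of them is cyclic.
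\item[(iii)] If $d\ge3$ and $n\ge5$, then over some extension of $F$ of degree prime to $p$ there is a $p$-algebra of degree $p^n$ none of whose prime to $p$ extensions is a crossed product or has a $p$-central element.
\end{itemize}
\end{theorem}

Thus, over a prime to $p$ closure of $F$, the statements ``all $p$-algebras are cyclic'', ``all $p$-algebras are crossed products'' and ``$d\le2$'' are equivalent. Part (iii) lifts to characteristic $0$, where it lowers the transcendence degree of \cite{RY} from $6$ to $3$.

\begin{corollary}\label{charzero}
Let $k_0$ be algebraically closed of characteristic $0$ and let $n\ge5$. Over some function field of transcendence degree $3$ over $k_0$ there is a central division algebra of degree $p^n$ none of whose prime to $p$ extensions is a crossed product.
\end{corollary}

We do not settle the cyclicity problem in prime degree, and this is the only reason a prime to $p$ extension appears in (i) for $p\ge7$. We also do not settle the case of transcendence degree $2$ in characteristic $0$, and we do not claim that the bounds on $n$ are the best possible.

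Part (i) is a short deduction from the period--index theorem for surfaces \cite{dJ,Lieblich,SdJ} and, when $p=5$, from the recent theorem of Belmans and Van den Bergh \cite{BV}. The work lies in (ii) and (iii). Following Brussel \cite{Brussel}, we use classes $A+(\chi,t)$ in which $A$ and the character $\chi$ are defined over a field $\kappa$, here of dimension two. The new ingredient is the obstruction on $\kappa$. If the cyclic extension $K/\kappa$ defined by $\chi$ is very wildly ramified, then the derivations of $\kappa$ form a sparse subset of the derivations of $K$. Consequently there are Brauer classes over $K$ which no small purely inseparable extension \emph{of $\kappa$} can split. For (iii) we combine two such examples at two valuations, as in Amitsur's method of incompatible Galois groups \cite{Amitsur} and its geometric form in \cite{RY}.

The paper is arranged in four sections. Section \ref{sec1} collects facts on Brauer classes in characteristic $p$, including a splitting criterion in terms of derivations (Lemma \ref{criterion}). Section \ref{sec2} proves (i). In section \ref{sec3} we construct the extension $K/\kappa$ and prove the two non-splitting results, Propositions \ref{onestep} and \ref{twostep}. These are applied in section \ref{sec4} to prove (ii), (iii) and Corollary \ref{charzero}.

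\section{Brauer classes in characteristic $p$}\label{sec1}

\subsection{Notation and standard facts}

All fields have characteristic $p$ until section \ref{seczero}. A \emph{character} of $F$ is an element $\chi\in H^1(F,\Q/\Z)$ of $p$-power order. We write $F(\chi)$ for the cyclic extension it defines and $(\chi,b)\in\Br(F)$ for the class of the cyclic algebra attached to $b\in F^*$. If $\chi$ is the Artin--Schreier character of $a\in F$, we write $[a,b)$ for $(\chi,b)$. If $\chi$ is the character of the Witt vector $(a,0)$, we write $[a,b)_2$. Thus
\[p\,[a,b)_2=[a,b)\qquad\text{and}\qquad[a^p,b)_2=[a,b)_2.\]
We use the following results.

\begin{itemize}
\item[(A)] (\cite[Chapter VII]{Albert}, \cite[\S9.1]{GS}.) A class $\alpha\in\Br(F)$ is split by $F^{1/p^j}$ if and only if $p^j\alpha=0$. A $p$-algebra of degree $p^n$ is cyclic if and only if it is split by $F(b^{1/p^n})$ for some $b\in F$. The group $\Br(F)$ and the group of characters of $F$ are $p$-divisible.

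\item[(B)] (\cite[\S\S9.1--9.2]{GS}.) The rule $a\,db/b\mapsto[a,b)$ identifies the $p$-torsion of $\Br(F)$ with the quotient of $\Omega^1_F$ by the subgroup generated by all $da$ and all $(a^p-a)\,db/b$. The classes split by $F(c^{1/p})$ are the classes $[a,c)$.

\item[(C)] (\cite[\S5]{JW}.) Let $L$ be complete for a discrete valuation, with uniformizer $\varpi$ and residue field $\ov L$. Identify Brauer classes and characters of $\ov L$ with their unramified lifts. Then $(A,\chi)\mapsto A+(\chi,\varpi)$ is an injective homomorphism into $\Br(L)$, and $(\chi,u)=(\chi,\ov u)$ for every unit $u$. The division algebra in the class $A+(\chi,\varpi)$ has degree $[\ov L(\chi):\ov L]\cdot\ind(A_{\ov L(\chi)})$. Its residue algebra is the division algebra in the class $A_{\ov L(\chi)}$.

\item[(D)] (\cite{dJ}, \cite[Theorem 4.2.2.3]{Lieblich}, \cite{SdJ}.) Over a function field of transcendence degree at most $2$ over an algebraically closed field, index equals exponent.
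\end{itemize}

\subsection{Two lemmas}

In a field with a real valuation $v$, the symbol $O(N)$ stands for an element of value at least $N$. We write $a\approx b$ if $v(a-b)>v(b)$. A derivation $\xi$ is \emph{integral} if $v(\xi a)\ge v(a)$ for all $a$.

\begin{lemma}\label{criterion}
Let $\xi$ be a derivation of a field $K$ with $\xi^p=\xi$, and let $P=1-\xi^{p-1}$ be the associated projection onto $\ker\xi$. Let $c\in\ker\xi$ be nonzero, and suppose that $K(c^{1/p})$ splits $\sum_i[a_i,b_i)$. Then
\[z=P\Big(\sum_ia_i\,\xi(b_i)/b_i\Big)\]
equals $g^p-Pg$ for some $g\in K$. If $K$ is valued, $\xi$ is integral and $v(z)<0$, then
\begin{equation}\label{test}
v(z)\in p\,v(K^*),\qquad v(\eta z)\ge v(z)/p\ \text{ for all integral derivations }\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $b\in K^*$ and $u=\xi(b)/b$. The operator $\xi+u=b^{-1}\circ\xi\circ b$ equals its own $p$-th power. Jacobson's formula $(\xi+u)^p=\xi^p+u^p+\xi^{p-1}(u)$ therefore gives
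\begin{equation}\label{jacobson}
Pu=u^p.
\end{equation}
Hence $P((a^p-a)u)=(au)^p-P(au)$. Also $P\xi=0$. By (B), the map $\omega\mapsto P(\omega(\xi))$ on $\Omega^1_K$ induces a homomorphism from the $p$-torsion of $\Br(K)$ to $K/\{g^p-Pg\}$. It kills every $[a,c)$, which proves the first claim.

If $\xi$ is integral and $v(z)<0$, then $v(g)<0$ and $v(z)=p\,v(g)$. Finally $\eta z=-\eta Pg$ has value at least $v(g)$.
\end{proof}

\begin{lemma}\label{continuity}
For each $N>0$ there is $N'>0$, depending only on $p$ and $N$, with the following property. Let $L$ be complete for a real valuation $v$, and suppose
\[v(a)\ge-N,\qquad v(a'-a)\ge N',\qquad v(b'/b-1)\ge N'.\]
Then $[a',b')_2=[a,b)_2$, and hence $[a',b')=[a,b)$.
\end{lemma}

\begin{proof}
The Witt vector $(a',0)-(a,0)$ is $(a'-a,Q(a',a))$, where $Q$ is homogeneous of degree $p$ and divisible by $a'-a$. If $N'>pN$, both components have positive value. By Hensel's lemma $(a',0)$ and $(a,0)$ then define the same character.

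Let $L[R_1,R_2]$ be the Galois algebra of $(a,0)$, with its two Artin--Schreier generators. The element $u=(R_1R_2)^{p-1}$ has trace $1$. So
\[\Nm(1+uT)=1+T+\sum_{i\ge2}c_i(a)T^i\]
for universal polynomials $c_i$ over $\mathbb F_p$. By Hensel's lemma this takes the value $b'/b$ once $N'$ is large in terms of $p$ and $N$. Thus $b'/b$ is a norm.
\end{proof}

\section{Function fields of surfaces}\label{sec2}

\begin{theorem}\label{surfaces}
Suppose that over each finite extension of $F$ all Brauer classes of exponent $p$ have index $p$. Then every $p$-algebra $D$ over $F$ has a cyclic prime to $p$ extension. If in addition all algebras of degree $p$ over finite extensions of $F$ are cyclic, then $D$ is cyclic.
\end{theorem}

\begin{proof}
We claim that a class $\alpha$ with $p^n\alpha=0$, over any finite extension of $F$, has a finite splitting field of separable degree prime to $p$ and inseparable degree at most $p^n$. This is clear for $n=0$. For $n\ge1$ the class $p^{n-1}\alpha$ has index at most $p$. It becomes cyclic over an extension of degree prime to $p$, and is then split by adjoining one $p$-th root. Over the resulting field $p^{n-1}\alpha=0$, and induction proves the claim.

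Let $D$ have exponent $p^n$. Let $L$ be a splitting field as in the claim, and let $E$ be the separable closure of $F$ in $L$. Then $[E:F]$ is prime to $p$, so $D_E$ is a division algebra of exponent $p^n$. Since $[L:E]\le p^n$, its degree is $p^n$. By (A), $L$ is not contained in $E^{1/p^{n-1}}$. So $L$ has an element of degree $p^n$ over $E$, and $L=E(b^{1/p^n})$ for some $b\in E$. By (A) again, $D_E$ is cyclic.

Under the additional hypothesis no separable extensions are needed, and $E=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The first hypothesis of Theorem \ref{surfaces} holds by (D). The second is classical for $p=2,3$ \cite{Albert}. For $p=5$ it is \cite[Theorem A]{BV}, which says that division algebras of degree $5$ over any field are cyclic.
\end{proof}

\section{A wildly ramified cyclic extension}\label{sec3}

\subsection{The extension and its derivations}

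Let $k$ be algebraically closed and let $q\ge p^2$ be a power of $p$. Let $N'$ be given by Lemma \ref{continuity} for $N=2pq$. Fix an integer $m$ prime to $p$ and so large that
\begin{equation}\label{large}
m':=m/p-q>N'+2pq.
\end{equation}
Let $\chi$ be the character of $k(x)$ of order $q$ given by the Witt vector $(x^{-m},0,\dots,0)$. Over $k((x))$ it defines a totally ramified extension $k((s))$ with group $G=\langle\sigma\rangle$. Normalize the valuation by $v(s)=1$, so that $v(x)=q$. The upper ramification breaks are $m,pm,p^2m,\dots$ (see \cite{Thomas}). Passing to the lower numbering \cite[Chapter IV]{Serre} gives
\begin{equation}\label{breaks}
v(\sigma s/s-1)=m,\qquad v(\sigma^ps/s-1)=m+p(p-1)m,
\end{equation}
and $v(\tau s/s-1)\ge m$ for all $\tau\in G$.

Write $dx/x=\sum_ic_is^i\,ds/s$ with $c_i\in k$, and let $\delta$ be the least $i$ with $c_i\ne0$. The formula $v(dx/ds)=\sum_{\tau\ne1}v(\tau s-s)$ for the different gives $\delta\ge(q-1)m\ge m$. Equation \eqref{jacobson} for the derivation $s\,d/ds$ says that $c_{pi}=c_i^p$. Hence $p\nmid\delta$, and $c_{pi}=0$ for $i<\delta$. Put
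\[X=\sum_{p\nmid i}c_is^i/i,\]
and define $w\in k((s))$ by $dx/x=w\,dX/X$. Then $w=X+O(p\delta)$, so
\begin{equation}\label{wX}
v(X)=\delta,\qquad w=X(1+O(m)).
\end{equation}

We now add a second variable. Throughout this section $e$ is any positive integer prime to $p$, and $\ell$ is any field containing $k(y)$ which has $\{y\}$ as a $p$-basis. Set
\[\kappa=\ell((x^{1/e})),\qquad K=\kappa(\chi)=\ell((\pi)),\qquad\Gamma=v(K^*)=\tfrac1e\Z,\]
where $k((\pi))=k((s))(x^{1/e})$. Then $\gal(K/\kappa)=G$ and $v(\kappa^*)=q\Gamma$, and $\delta$ generates the cyclic group $\Gamma/q\Gamma$ of order $q$. For $\ell=k(y)$ and $e=1$ we denote these fields by $\kappa_0$ and $K_0$. They are contained in every $\kappa$ and $K$ respectively.

The set $\{X,y\}$ is a $p$-basis of $K$. Define derivations $\partial$ and $\theta$ of $K$ by
\[\partial y=y,\quad\partial X=0,\qquad\theta X=X,\quad\theta y=0.\]
Then $\partial$ acts on the coefficients of a series in $\pi$, and $\theta$ is a unit multiple of $\pi\,d/d\pi$. So both are integral, $\partial$ kills $k((\pi))$, and $v(\theta a)=v(a)$ whenever $v(a)\notin p\Gamma$. The derivations $\partial$ and $w^{-1}\theta$ preserve $\kappa$ and form a basis of its derivations, the second being $x\,d/dx$. In particular
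\begin{equation}\label{thetasmall}
v(\theta a)\ge v(a)+m\qquad(a\in\kappa).
\end{equation}

Let $1\ne\tau\in G$ and $u=\tau\pi/\pi-1$. Expanding $a\in K$ in powers of $\pi$ gives $\tau a=a+u\pi\,da/d\pi+O(v(a)+2v(u))$. Taking $a=s$ and $a=X$, we see that $\varepsilon=\tau X/X-1$ satisfies $v(\varepsilon)=v(u)=v(\tau s/s-1)$, and that
\begin{equation}\label{taylor}
\tau a=a+\varepsilon\,\theta a+O(v(a)+2v(\varepsilon))\qquad(a\in K).
\end{equation}
In particular $\tau a=a(1+O(m))$ for all $a\in K$.

\begin{lemma}\label{types}
Let $c\in\kappa\setminus\kappa^p$. There is an integral derivation $\xi$ of $K$ with kernel $K^p(c)$ and $\xi^p=\xi$ which has one of the following forms.
\begin{itemize}
\item[(I)] $\xi=\partial+\lambda\theta$ with $\lambda\in w^{-1}\kappa$ and $v(\lambda)>0$. In this case $\xi(\kappa)\subseteq\kappa$.
\item[(II)] $\xi=\theta+\mu\partial$ with $\mu\in K$ and $v(\mu)>0$.
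\end{itemize}
Here $\lambda$ or $\mu$ may be zero.
\end{lemma}

\begin{proof}
Some nonzero derivation $a\partial+bw^{-1}\theta$ with $a,b\in\kappa$ kills $c$. Since $K/\kappa$ is separable, $c\notin K^p$, so its kernel on $K$ is $K^p(c)$. As $v(w)\notin q\Gamma$, the values of $a$ and $bw^{-1}$ differ. Dividing by the one of smaller value gives $\xi$ of type (I) or (II). The derivation $\xi^p$ kills $c$, so it is a multiple of $\xi$. Evaluating at $y$ in type (I) and at $X$ in type (II) shows that $\xi^p=\xi$.
\end{proof}

\begin{lemma}\label{descent}
If $f,h\in K_0$ have value at least $-2pq$, then the classes $[f,y)_2+[h,X)_2$ and $[f,y)+[h,X)$ lie in the image of $\Br(\kappa_0)\to\Br(K_0)$.
\end{lemma}

\begin{proof}
They are $G$-invariant by \eqref{large}, \eqref{taylor} and Lemma \ref{continuity}. Invariant classes descend because $G$ is cyclic, so that $H^3(G,K_0^*)\cong H^1(G,K_0^*)=0$.
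\end{proof}

\subsection{Purely inseparable extensions of degree $p$}

\begin{proposition}\label{onestep}
There is a class $A\in\Br(\kappa_0)$ such that $K_0$ splits $pA$, and such that for every $\kappa$ as above:
\begin{itemize}
\item[(a)] $qA_\kappa\ne0$;
\item[(b)] no field $K(c^{1/p})$ with $c\in\kappa$ splits $A$.
\end{itemize}
\end{proposition}

\begin{proof}
Put
\[h=yx^{-p},\qquad f=x^{-p-\lfloor\delta/q\rfloor}X.\]
Then $-pq=v(h)<v(f)<-pq+q\le-q$. By Lemma \ref{descent} we can choose $A$ with $A_{K_0}=[f,y)+[h,X)$. Clearly $K_0$ splits $pA$.

(a) Corestriction from $K$ to $\kappa$ gives $qA_\kappa=[\Tr f,y)+[h,\Nm X)$. The element $\Tr f=\sum_\tau(\tau f-f)$ has positive value, so the first term vanishes. If $R^p-R=h$, then $xR$ has residue $y^{1/p}$. So $\kappa(R)/\kappa$ has degree $p$ and ramification index $1$, and its norms have values in $pq\Gamma$. Since $v(\Nm X)=q\delta\notin pq\Gamma$, the second term is nonzero.

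(b) It suffices to treat $c\notin\kappa^p$. Suppose that $K(c^{1/p})$ splits $A$. Take $\xi$ from Lemma \ref{types}, and let $P$ and $z$ be as in Lemma \ref{criterion}.

In type (II) we have $z=P(h+\mu f)$ and $\xi h=\mu h$. Hence $z\approx h$ and $\partial z\approx h$. This contradicts \eqref{test}.

In type (I) we have $z=Pf+x^{-p}P(\lambda y)$. Since $v(z)\ge-pq$, \eqref{test} gives
\begin{equation}\label{bound}
v(\theta z)\ge-q.
\end{equation}
From $\xi f=\lambda\theta f$ we get $Pf\approx f$. As $v(f)\notin p\Gamma$, it follows that $v(\theta Pf)=v(f)$.

To control the other term, let $S_j$ be the additive group of all elements
\[a_1X^{-1}+\dots+a_jX^{-j}+O(m),\qquad a_i\in\kappa,\quad v(a_iX^{-i})\ge0.\]
Write $\lambda=l/w$ with $l\in\kappa$. By \eqref{wX}, $\lambda=lX^{-1}+O(m)$, so $\lambda y\in S_1$. If $a\in\kappa$ and $v(aX^{-i})\ge0$, then
\begin{align*}
\xi(aX^{-i})&=\xi(a)X^{-i}-ila\,X^{-i-1}+O(m),\\
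\theta(aX^{-i})&=-iaX^{-i}+O(m).
\end{align*}
Here $\xi(a)\in\kappa$, and the second line uses \eqref{thetasmall}. Therefore $\xi S_j\subseteq S_{j+1}$ and $\theta S_j\subseteq S_j$. So $\theta P(\lambda y)\in S_p$, and
\[\theta z=\theta Pf+\sum_{i=1}^pb_iX^{-i}+O(m-pq)\qquad\text{with }b_i\in\kappa.\]
The values of $\theta Pf$ and of the nonzero $b_iX^{-i}$ lie in the cosets of $\delta$ and $-i\delta$ modulo $q\Gamma$. These cosets are distinct because $q\ge p+2$. Since $m>pq$, we conclude that $v(\theta z)\le v(f)<-q$. This contradicts \eqref{bound}.
\end{proof}

\subsection{Purely inseparable extensions of degree $p^2$}

For noncrossed products we need a class of exponent $p^2$ over $K$ for which the obstruction appears only at the second $p$-th root.

\begin{proposition}\label{twostep}
There are a class $A'\in\Br(\kappa_0)$ and a character $\widetilde\chi$ of $k(x,y)$ with $p\widetilde\chi=\chi$ such that:
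\begin{itemize}
\item[(a)] $\kappa_0(\widetilde\chi)$ splits $pA'$;
\item[(b)] for every $\kappa$ as above and every purely inseparable extension $L/\kappa$ of degree at most $p^2$, the field $KL$ does not split $A'$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $j=p\lfloor\delta/(pq)\rfloor$, a positive multiple of $p$. Put
\[c_0=x(1+x^jy),\qquad h=y^{-1}x^{-p},\qquad f=\frac{x^{j-p}}{w(1+x^jy)}.\]
Then $-2pq<v(f)<v(h)=-pq$ and $v(f)\notin p\Gamma$. By Lemma \ref{descent} we can choose $A'$ with $A'_{K_0}=[f,y)_2+[h,X)_2$. Since $(h/w)\,dc_0/c_0=f\,dy/y+h\,dX/X$, we have
\[pA'_{K_0}=[f,y)+[h,X)=[h/w,c_0).\]

(a) We approximate $K_0(c_0^{1/p})$ by a Galois extension, as in \cite{Sa77}. Choose a character $\chi_1$ of $k(x)$ with $p\chi_1=\chi$. Over $K_0$ it is the Artin--Schreier character of some $a_0\in K_0$. Let $\widetilde\chi$ be the sum of $\chi_1$ and the Artin--Schreier character of $c_0x^{-pi}$, for a large integer $i$. Then $\kappa_0(\widetilde\chi)$ contains $K_0$ and an element $R$ with
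\[R^p-x^{(p-1)i}R=c_0+x^{pi}a_0.\]
The value of $R^p/c_0-1$ tends to infinity with $i$. So for large $i$, Lemma \ref{continuity} gives $[h/w,c_0)=[h/w,R^p)=0$ over $\kappa_0(\widetilde\chi)$.

(b) Suppose that $KL$ splits $A'$. We may assume $[L:\kappa]=p^2$. Write $\kappa'=\kappa(c^{1/p})$ and $L=\kappa'(c'^{1/p})$, both steps having degree $p$. Put $E=K(c^{1/p})$, so that $\gal(E/\kappa')=G$. We will show that $KL$ is forced to be very close to $K^{1/p}$, and deduce that it cannot split $A'$.

\emph{Step 1: the first root.} Since $[KL:E]=p$, the field $E$ splits $pA'$. Take $\xi$ from Lemma \ref{types}, and let $P$ and $z$ be as in Lemma \ref{criterion} for the class $[f,y)+[h,X)$.

In type (I), $v(\xi f)>v(f)$, so $z=P(f+\lambda h)\approx f$. This contradicts \eqref{test}. In type (II) with $v(\mu)\ge pq$, we get $z=P(h+\mu f)\approx h$ and $\partial z\approx-h$, which again contradicts \eqref{test}. Hence
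\[\xi=\theta+\mu\partial\qquad\text{with}\quad0<v(\mu)<pq.\]

Let $C=Py$. Then $C\approx y$ and $C\in K^p(c)$, so $E=K(Z)$ with $Z^p=C$. The residue of $Z$ is $y^{1/p}$. Therefore $v(\sum_{i<p}a_iZ^i)=\min v(a_i)$ for $a_i\in K$. Also $\theta C=-\mu\,\partial C$ has value $v(\mu)$. The formulas
\[\partial'\Big(\sum a_iZ^i\Big)=\sum ia_iZ^i,\qquad\theta'\Big(\sum a_iZ^i\Big)=\sum\xi(a_i)Z^i\]
define integral derivations of $E$. They form a basis of the derivations of $E$.

\emph{Step 2: the action of $G$ on $E$.} Let $\tau_1=\sigma$ and $\tau_2=\sigma^p$. For $i=1,2$ put
\[\varepsilon_i=\tau_iX/X-1\in k((s)),\qquad r_i=\tau_iZ/Z-1\in E.\]
Applying \eqref{taylor} to $C$ gives
\begin{equation}\label{rp}
r_i^p=\varepsilon_i\,\frac{\theta C}{C}\,(1+O(m-pq)).
\end{equation}
So $v(\varepsilon_i)/p<v(r_i)<v(\varepsilon_i)/p+q$. In particular $v(r_i)\ge m'$ and $v(\varepsilon_i)-v(r_i)\ge m'$. Expanding $a\in E$ in powers of $Z$, we obtain
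\begin{equation}\label{taylorE}
\tau_ia-a=r_i\big(\partial'a+O(v(a)+m')\big).
\end{equation}

The relation $\tau_1\tau_2X=\tau_2\tau_1X$ reads
\[\frac{\tau_1\varepsilon_2-\varepsilon_2}{1+\varepsilon_2}=\frac{\tau_2\varepsilon_1-\varepsilon_1}{1+\varepsilon_1}.\]
By \eqref{taylor} it gives $\varepsilon_1\theta\varepsilon_2-\varepsilon_2\theta\varepsilon_1=O(v(\varepsilon_1\varepsilon_2)+m)$. Equivalently, $\theta(\varepsilon_2/\varepsilon_1)=O(v(\varepsilon_2/\varepsilon_1)+m)$. So in the series $\varepsilon_2/\varepsilon_1\in k((s))$, all exponents below $v(\varepsilon_2/\varepsilon_1)+m$ are divisible by $p$. Thus $\varepsilon_2/\varepsilon_1=\rho^p(1+O(m))$ for some $\rho\in k((s))$. From \eqref{rp} and \eqref{breaks} we get
\begin{equation}\label{ratio}
r_2/r_1=\rho\,(1+O(m')),\qquad v(\rho)=(p-1)m\notin p\Gamma.
\end{equation}

\emph{Step 3: the second root.} Let $\zeta$ be a nonzero derivation of $\kappa'$ which kills $c'$. Its unique extension to $E$ has kernel $E^p(c')=(KL)^p$ and commutes with $G$. Write $\zeta=u_1\theta'+u_2\partial'$ and $\nu=\min(v(u_1),v(u_2))$. Then $v(\zeta a)\ge v(a)+\nu$ for all $a\in E$.

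The equation $\zeta\tau_iZ=\tau_i\zeta Z$ says that $\zeta(r_i)/(1+r_i)=\tau_iu_2-u_2$. By \eqref{taylorE},
\[\zeta(r_i)/r_i=\partial'u_2+O(\nu+m')\qquad(i=1,2).\]
Subtracting these two equations and using \eqref{ratio} gives $\zeta(\rho)/\rho=O(\nu+m')$. On the other hand $\zeta(\rho)/\rho=u_1\,\theta(\rho)/\rho$, and $\theta(\rho)/\rho$ is a unit because $v(\rho)\notin p\Gamma$. Hence $v(u_1)\ge\nu+m'$ and $\nu=v(u_2)$.

Put $\zeta_1=u_2^{-1}\zeta=\partial'+(u_1/u_2)\theta'$. This derivation is integral and fixes $Z$, so $\zeta_1^p=\zeta_1$ as in Lemma \ref{types}. Since $\partial'$ kills $K$, we have $v(\zeta_1a)\ge v(a)+m'$ for $a\in K$. The element $a-\zeta_1^{p-1}a$ lies in $\ker\zeta_1=(KL)^p$. So for each $a\in K$ there is $a_*\in KL$ with
\begin{equation}\label{approxroot}
a_*^p=a\,(1+O(m')).
\end{equation}

\emph{Step 4: the class over $KL$.} By \eqref{large}, \eqref{approxroot} and Lemma \ref{continuity},
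\[A'_{KL}=[f_*^p,y_*^p)_2+[h_*^p,X_*^p)_2=[f_*,y_*)+[h_*,X_*).\]
The extension $KL/K$ has degree $p^2$. It contains $f_*$, whose value is not in $\Gamma$, and $y_*$, whose residue is $y^{1/p}$. So its value group is $\frac1p\Gamma$ and its residue field is $\ell^{1/p}$. It follows that the monomials $f_*^{\,i}y_*^{\,i'}$ with $0\le i,i'<p$ form a basis of $KL$ over $(KL)^p$, and that the value of a linear combination of them is the least value of its terms.

Hence the derivation which kills $f_*$ and fixes $y_*$ is integral and equal to its own $p$-th power. Apply Lemma \ref{criterion} to this derivation and the split class $A'_{KL}$, with $c=1$. Since $v(h_*)>v(f_*)$, we get $z\approx f_*$. But $v(f_*)$ is negative and does not lie in $\Gamma=p\,v((KL)^*)$. This contradicts \eqref{test}.
\end{proof}

\section{Function fields of dimension at least three}\label{sec4}

\subsection{Algebras without $p$-central elements}

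We first move the classes of section \ref{sec3} from $\kappa_0=k(y)((x))$ to $k(x,y)$.

\begin{lemma}\label{global}
Let $\psi$ be a character of $k(x,y)$, and let $A_0\in\Br(\kappa_0)$ be such that $\kappa_0(\psi)$ splits $pA_0$. Then $A_0$ is the restriction of a class $A_1\in\Br(k(x,y))$ such that $k(x,y)(\psi)$ splits $pA_1$.
\end{lemma}

\begin{proof}
Write $pA_0=(\psi,g)$. The norm group of $\kappa_0(\psi)/\kappa_0$ is open and $k(x,y)$ is dense in $\kappa_0$, so we may take $g\in k(x,y)^*$. Choose a character $\psi_1$ of $k(x,y)$ with $p\psi_1=\psi$. By (B),
\[A_0=(\psi_1,g)+[a,x)+[b,y)\]
for some $a,b\in\kappa_0$. Changing $a$ and $b$ by elements of positive value, we may assume that they lie in $k(x,y)$. The right side then defines a class $A_1$ with $pA_1=(\psi,g)$.
\end{proof}

Apply this to the pairs $(A,\chi)$ and $(A',\widetilde\chi)$ of Propositions \ref{onestep} and \ref{twostep}. We keep the names $A$ and $A'$ for the resulting classes over $k(x,y)$. Choose $A''\in\Br(k(x,y))$ with $pA''=A'$, and define classes over $k(x,y,t)$ by
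\[\alpha_q=A+(\chi,t),\qquad\beta_q=A''+(\widetilde\chi,t).\]
By (D), $A$ has index at most $p$ over $k(x,y)(\chi)$, and $A''$ has index at most $p^2$ over $k(x,y)(\widetilde\chi)$. The characters $\chi$ and $\widetilde\chi$ have orders $q$ and $pq$. Therefore
\begin{equation}\label{indices}
\ind(\alpha_q)\mid pq,\qquad\ind(\beta_q)\mid p^3q.
\end{equation}

Let $k'\supseteq k$ be algebraically closed. For $e$ prime to $p$ put
\[\kappa=k'((y^{1/e}))((x^{1/e})),\qquad\Omega_e=\kappa((T)),\qquad T^e=t.\]
Section \ref{sec3} applies to $\kappa$. We have $(\chi,t)=(e\chi,T)$, and $e\chi$ also defines the extension $K/\kappa$.

The field $\Omega_1$ is Henselian for a valuation with residue field $k'$ and value group $\Z^3$. So its extensions of degree prime to $p$ are totally and tamely ramified, and each embeds in some $\Omega_e$ \cite[Appendix A]{TW}. If $F\subseteq\Omega_1$ and $[E:F]$ is prime to $p$, then $E\otimes_F\Omega_1$ has a field factor of degree prime to $p$. Hence:
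\begin{equation}\label{embed}
\text{the inclusion $F\subseteq\Omega_1$ extends to an embedding of $E$ in some $\Omega_e$.}
\end{equation}

\begin{lemma}\label{normal}
Let $\Delta$ be the division algebra over $\Omega_e$ in the class $\alpha_q$.
\begin{itemize}
\item[(a)] $\Delta$ has degree and exponent $pq$.
\item[(b)] $\Delta$ has no $p$-central element.
\item[(c)] The group of any Galois maximal subfield of $\Delta$ has a cyclic quotient of order $q$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{onestep}(a) and (C), the class $q\alpha_q=qA$ is nonzero over $\Omega_e$. With \eqref{indices} this proves (a). By (C), the residue algebra $\ov\Delta$ has center $K$, degree $p$ and class $A_K$.

Let $M$ be a subfield of $\Delta$ which is normal over $\Omega_e$. We show that $M$ is unramified. Its residue field $\ov M\subseteq\ov\Delta$ is normal over $\kappa$. If $\ov M/\kappa$ were inseparable, then $\ov M$ would contain $c^{1/p}$ for some $c\in\kappa\setminus\kappa^p$. Then $K(c^{1/p})$ would be a maximal subfield of $\ov\Delta$, contrary to Proposition \ref{onestep}(b). So $\ov M/\kappa$ is Galois, and the $p$-group $H=\mathrm{Aut}(M/\Omega_e)$ maps onto $\gal(\ov M/\kappa)$.

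Let $\varpi$ be a uniformizer of $M$. The cocycle $\tau\mapsto\ov{\tau\varpi/\varpi}\in\ov M^*$ restricts to a homomorphism on the inertia subgroup of $H$. This homomorphism is trivial because $\ov M^*$ has no $p$-torsion. By Hilbert's Theorem 90 for $\ov M/\kappa$, we may therefore choose $\varpi$ so that the cocycle is trivial. Write $T=u\varpi^i$ with $u$ a unit. Then $\ov u$ is $H$-invariant, so $\ov u\in\kappa$, and
\[[\Delta]_M=\big(A_\kappa+(e\chi,\ov u)\big)_{\ov M}+(ie\chi,\varpi).\]
The class $A_\kappa+(e\chi,\ov u)$ has order $pq$, since $qA_\kappa\ne0$. So by (C), $[\Delta]_M$ has order at least $pq/[\ov M:\kappa]$. Its index is $pq/[M:\Omega_e]$. Hence $[\ov M:\kappa]=[M:\Omega_e]$, and $M$ is unramified.

In particular $M/\Omega_e$ is separable. A $p$-central element would generate a normal inseparable subfield, so (b) follows. If $M$ is maximal, then $[\Delta]_M=0$ and $i=1$, so $\chi$ vanishes over $\ov M$ by (C). Thus $K\subseteq\ov M$, and $H\cong\gal(\ov M/\kappa)$ maps onto $G$. This proves (c).
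\end{proof}

\begin{remark}
For semiramified $p$-algebras which are not strongly degenerate, the analogous fact that Galois subfields are unramified is proved in \cite{McK08}. The algebra $\Delta$ is not semiramified, and Proposition \ref{onestep} takes the place of the nondegeneracy condition.
\end{remark}

Now let $F/k$ be finitely generated of transcendence degree at least $3$. Choose a point of codimension $3$ on a smooth model of $F$, with regular parameters $x,y,t$. The completed local ring is $k_1[[x,y,t]]$ for some field $k_1\supseteq k$. Let $k'$ be an algebraic closure of $k_1$. Then
\begin{equation}\label{inclusions}
k(x,y,t)\subseteq F\subseteq\mathrm{Frac}\,k'[[x,y,t]]\subseteq\Omega_1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $q=p^{n-1}$, and let $D$ be the division algebra over $F$ in the class $\alpha_q$. By \eqref{indices} and Lemma \ref{normal}(a), $D$ has degree and exponent $p^n$. Let $[E:F]$ be prime to $p$ and embed $E$ in $\Omega_e$ by \eqref{embed}. Then $D_E\otimes_E\Omega_e\cong\Delta$. So $D_E$ has no $p$-central element, by Lemma \ref{normal}(b).
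\end{proof}

\subsection{Noncrossed products}

By Lemma \ref{normal}(c), a crossed product which extends to $\Delta$ has a large cyclic subfield. The next lemma will forbid such a subfield.

\begin{lemma}\label{nosplit}
Every finite purely inseparable extension of $\Omega_e$ which splits $p\beta_q$ has degree at least $p^3q$.
\end{lemma}

\begin{proof}
Let $M$ be such an extension, with uniformizer $\varpi$ and residue field $L$. Write $T=u\varpi^i$ with $u$ a unit. Then
\[0=(p\beta_q)_M=\big(A'_L+(e\chi,\ov u)\big)+(ie\chi,\varpi),\]
and by (C) both $ie\chi$ and $A'_L+(e\chi,\ov u)$ vanish over $L$. Since $L/\kappa$ is purely inseparable, $\chi$ still has order $q$ over $L$, so $q\mid i$. Moreover $KL$ splits $A'$, so $[L:\kappa]\ge p^3$ by Proposition \ref{twostep}(b). Hence $[M:\Omega_e]\ge i\,[L:\kappa]\ge p^3q$.
\end{proof}

An extension of degree prime to $p$ lets us prescribe an algebra at two places without increasing its degree.

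\begin{lemma}\label{glue}
Let $v_0,v_1,v_2$ be distinct normalized discrete valuations of a field $F$, with completions $F_0,F_1,F_2$. Let $B_1,B_2$ be central simple $F$-algebras of degree $p^n$. Then there are an extension $F'/F$ of degree prime to $p$, $F$-embeddings $F'\to F_i$ for $i=1,2$, and a central simple $F'$-algebra $B$ such that $B\otimes_{F'}F_i\cong B_i\otimes_FF_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
Embed $\mathrm{PGL}_{p^n}$ in some $\mathrm{GL}_r$, and let $U=\mathrm{GL}_r/\mathrm{PGL}_{p^n}$. This is a smooth, geometrically irreducible, quasi-projective $F$-variety carrying an Azumaya algebra $\mathcal B$ of degree $p^n$. By Hilbert's Theorem 90, $B_i$ is the fiber of $\mathcal B$ at some $Q_i\in U(F)$. Translating by $\mathrm{GL}_r(F)$, we may assume $Q_1\ne Q_2$ and pick a third rational point $Q_0$.

Since $F$ is infinite, Bertini's theorem \cite{KA} gives a smooth geometrically irreducible curve in $U$ through these three points. Let $Y$ be its regular projective model. By Riemann--Roch, for a large integer $N$ prime to $p$ there is $\varphi:Y\to\mathbb P^1$ with polar divisor $NQ_0$ and with simple zeros at $Q_1$ and $Q_2$. After scaling $\varphi$, we have $\varphi=u^{-N}$ for an $F_0$-analytic local coordinate $u$ at $Q_0$.

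By weak approximation choose $a\in F$ which is close to $0$ for $v_1$ and $v_2$, and such that $v_0(a)$ is very negative and prime to $N$. The fiber $\varphi^{-1}(a)$ has degree $N$. Over $F_0$ it has a point near $Q_0$ whose residue field contains $a^{1/N}$, and this element has degree $N$ over $F_0$. So the fiber is the spectrum of a field $F'$ of degree $N$ over $F$.

For $i=1,2$ the implicit function theorem gives an $F_i$-point of the fiber close to $Q_i$, that is, an embedding $F'\to F_i$. The isomorphism class of the fiber of $\mathcal B$ is locally constant on $U(F_i)$, because schemes of isomorphisms between Azumaya algebras are smooth. So we may take for $B$ the fiber of $\mathcal B$ at $\mathrm{Spec}\,F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $v_0,v_1,v_2$ be the $y$-adic, $t$-adic and $x$-adic valuations on $F$ given by \eqref{inclusions}. Let $B_1$ be the $F$-algebra of degree $p^n$ in the class $\alpha_{p^{n-1}}$. Next interchange the roles of $x$ and $t$ in all the constructions above, and mark the resulting objects with a dagger. Since $p^{n-3}\ge p^2$, the class $\beta^\dagger=\beta^\dagger_{p^{n-3}}$ is defined. By \eqref{indices} it contains a central simple $F$-algebra $B_2$ of degree $p^n$.

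Take $F'$ and $B$ from Lemma \ref{glue}. The completion $F_1$ lies in $\Omega_1$ and the completion $F_2$ lies in $\Omega_1^\dagger$. Let $[E:F']$ be prime to $p$. By \eqref{embed} there are embeddings
\[E\to\Omega_e\qquad\text{and}\qquad E\to\Omega^\dagger_{e'}.\]
Under the first, $B_E$ extends to the algebra $\Delta$ of Lemma \ref{normal} with $q=p^{n-1}$. Under the second, its class extends to $\beta^\dagger$. The first embedding shows that $B_E$ is a division algebra with no $p$-central element.

Suppose that $B_E$ has a maximal subfield $M$ which is Galois over $E$. Then $M\otimes_E\Omega_e$ is a Galois maximal subfield of $\Delta$ with the same group. By Lemma \ref{normal}(c), $M$ contains a cyclic extension $E(\psi)$ of degree $p^{n-1}$. Over $E(\psi)$ the algebra $B$ has index $p$, so $E(\psi)$ splits $p[B_E]$. Hence $p[B_E]=(\psi,b)$ for some $b\in E^*$, and this class is split by $E(b^{1/p^{n-1}})$.

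By the second embedding, $p\beta^\dagger$ is split by a purely inseparable extension of $\Omega^\dagger_{e'}$ of degree at most $p^{n-1}$. But Lemma \ref{nosplit} with $q=p^{n-3}$ says that this degree is at least $p^n$. So $B_E$ is not a crossed product.
\end{proof}

\subsection{Characteristic zero}\label{seczero}

\begin{proof}[Proof of Corollary \ref{charzero}]
Extend the $p$-adic valuation of $\Q$ to $k_0$. The residue field $k$ is algebraically closed of characteristic $p$. Let $B/F'$ be given by Theorem \ref{main}(iii) for $F=k(x,y,t)$. The Gauss valuation on $k_0(x,y,t)$ has residue field $F$. Since $F'/F$ is separable, the Henselization of $k_0(x,y,t)$ has an unramified extension $W$ with residue field $F'$. Let $\widetilde B$ be the inertial lift of $B$ to $W$ \cite[\S2]{JW}. It descends to a division algebra $D$ over a finite extension $W_0\subseteq W$ of $k_0(x,y,t)$.

Suppose that $[E:W_0]$ is prime to $p$ and $D_E$ is a crossed product. Choose a field factor $W'$ of $E\otimes_{W_0}W$ of degree prime to $p$ over $W$. Its residue field $E'$ has degree prime to $p$ over $F'$. So $\widetilde B_{W'}$ is an inertial division algebra with residue algebra $B_{E'}$, and it has a Galois maximal subfield $M$. The inequalities
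\[p^{2n}=[B_{E'}:\ov M]\,[\ov M:E']\le[\widetilde B_{W'}:M]\,[\ov M:E']=p^n\,[\ov M:E']\]
show that $\ov M$ is a maximal subfield of $B_{E'}$. It is normal over $E'$. It is therefore also separable, because $B_{E'}$ has no $p$-central element. So $B_{E'}$ is a crossed product, contrary to Theorem \ref{main}(iii).
\end{proof}

\end{document}
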